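# Moore–Penrose moments from a single rank-one update

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodnar and Parolya found the deterministic equivalent of $\operatorname{tr}[(S^+)^m\Theta]$, where $S$ is a large, singular, centered sample covariance matrix. We give a short proof that imports no random matrix theorem and uses no complex analysis. It is one leave-one-out computation, carried out at zero regularization in the ring $\mathbb R[t]/(t^{m+1})$. It also gives the error bound $\|\Theta\|_F/\sqrt n$.

One clause of the original statement needs correction. The condition $\|\Theta\|\to0$ gives convergence in probability, but not almost sure convergence. We show that $\|\Theta\|=o(1/\sqrt{\log n})$ gives almost sure convergence and that this rate is sharp.

## 1. Introduction

### The theorem

Let $X=(x_1,\dots,x_n)$ be a real $p\times n$ matrix with $p/n\to c\in(1,\infty)$. Its entries are i.i.d. with mean $0$, variance $1$ and $(4+\varepsilon)$-th absolute moment at most $K$. Nothing is assumed about the joint law of the matrices for different $n$. Let $\Sigma$ be deterministic and symmetric, with spectrum in $[1/K,K]$. Put

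$$y_j=\mu+\Sigma^{1/2}x_j,\qquad S=\frac1n\sum_{j=1}^n(y_j-\bar y)(y_j-\bar y)^\top ,$$

and let $S^+$ be the Moore–Penrose inverse of $S$. Define

$$M(a)=(I+a\Sigma)^{-1},\qquad F(a)=ta+\tfrac1n\operatorname{tr}\big(I-M(a)\big).$$

At $t=0$, the function $F$ increases from $0$ to $p/n$ on $[0,\infty)$, with positive derivative. So $F(v)=1$ has a unique positive root $v_0$, and $v_0\le Kn/(p-n)$. By the implicit function theorem this root extends to a smooth solution $v(t)$ near $t=0$.

Fix $m\ge1$, and write $[t^m]$ for the $m$-th Taylor coefficient at $0$. For a deterministic $p\times p$ matrix $\Theta$, set

$$s_m(\Theta)=(-1)^{m-1}[t^m]\operatorname{tr}\big[M(v(t))\Theta\big],\qquad \Delta_n(\Theta)=\operatorname{tr}[(S^+)^m\Theta]-s_m(\Theta).$$

This is the quantity $s_m$ of [BP, Theorem 2.1]. To check this, put

$$M_0=M(v_0),\qquad d_k=\operatorname{tr}[M_0(\Sigma M_0)^k\Theta],\qquad h_k=v_0^{-k}-\tfrac1n\operatorname{tr}[(\Sigma M_0)^k].$$

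The equation $F(v)=1$ says that $f(v(t))=t$, where $f(a)=1/a-\frac1n\operatorname{tr}\Sigma M(a)$. The $k$-th derivatives of $\operatorname{tr}[M(a)\Theta]$ and $f(a)$ at $v_0$ are $(-1)^kk!\,d_k$ and $(-1)^kk!\,h_{k+1}$. Faà di Bruno's formula therefore gives the expressions of [BP]:

$$s_m(\Theta)=\sum_{k=1}^m\frac{(-1)^{m+k+1}k!}{m!}\,d_k\,\mathrm B_{m,k},$$

$$v'(0)=-\frac1{h_2},\qquad v^{(l)}(0)=-v'(0)\sum_{k=2}^l(-1)^kk!\,h_{k+1}\mathrm B_{l,k}\quad(l\ge2).$$

Here $\mathrm B_{l,k}$ is the partial Bell polynomial evaluated at $v'(0),\dots,v^{(l-k+1)}(0)$.

Theorem 2.1 of [BP] asserts that $\Delta_n(\Theta)\to0$ almost surely for symmetric $\Theta$ in each of the following cases.

- **(i)** $\Theta=\sum_{i=1}^k\theta_i\theta_i^\top$, with $k$ fixed and the $|\theta_i|$ bounded.
- **(ii)** $\lambda_{\max}(\Theta)\to0$.

Their Remark 2.1 offers bounded trace norm as an alternative assumption. We read (ii) as $\|\Theta\|\to0$ in operator norm. The two readings agree for positive semidefinite $\Theta$. A one-sided bound cannot be intended, since it would allow an arbitrarily large negative part.

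Put $q=2+\varepsilon/2$.

**Theorem 1.** *There are constants $C,\kappa>0$ and events $\Omega=\Omega_n$ such that, for all large $n$ and every deterministic $\Theta$,*

$$\mathbb P(\Omega^c)\le e^{-\kappa n},\qquad \|\Delta_n(\Theta)\mathbf 1_\Omega\|_{L^q}\le C\,\|\Theta\|_F/\sqrt n .$$

*Consequently:*

- *$\Delta_n(\Theta)\to0$ almost surely if $\|\Theta\|_F$ is bounded. This includes case (i) and the case of bounded trace norm.*
- *$\Delta_n(\Theta)\to0$ in probability in case (ii).*

The consequences follow from Markov's inequality and the Borel–Cantelli lemma, because $\sum n^{-q/2}<\infty$ and $\|\Theta\|_F\le\sqrt p\,\|\Theta\|$.

The only assertion left is almost sure convergence in case (ii). As printed it is false, and the next theorem gives the sharp replacement.

**Theorem 2.**

*(a) If $\|\Theta\|=o(1/\sqrt{\log n})$, then $\Delta_n(\Theta)\to0$ almost surely.*

*(b) Take $m=1$, $p=2n$, $\Sigma=I$ and Gaussian entries. If the matrices $X$ are independent for different $n$, then almost surely $\Delta_n(I/\sqrt{\log n})\not\to0$. If they are corners of one infinite array, then almost surely $\Delta_n(\epsilon_nI)\not\to0$ for some deterministic $\epsilon_n\downarrow0$.*

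### Previous proofs

The proof in [BP] removes the sample mean using estimates of Pan [P]. It then imports a resolvent equivalent for $t>0$ from [BPT, Lemma 6], a version of the theorem of Rubio and Mestre [RM]. Finally it differentiates at $t=0$. The exchange of this differentiation with the limit $n\to\infty$ is not justified there.

The closest other results concern uncentered matrices.

- LeJeune et al. [LPJBT] continue the Rubio–Mestre equivalent analytically through zero. They assume $8+\delta$ moments and bounded trace norm.
- Stark and Dörnemann [SD] show that an averaging lemma in [RM] is invalid as stated, and give an independent proof of the resolvent equivalent. They obtain the rate $O_{\mathbb P}(\|\Theta\|_F/\sqrt n)$ under four moments, and almost sure convergence for bounded trace norm under eight. Their spectral parameter stays away from $[0,\infty)$.
- Earlier Frobenius-norm estimates for resolvents are due to Louart and Couillet [LC, Lo] and Chouard [C].

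The shortest rigorous route I know from this literature has four layers: a resolvent theorem, a separate treatment of the mean, a smallest singular value theorem, and continuation to zero by Vitali's theorem. The uniform bound used in the last layer requires bounded trace norm, so that route does not reach case (ii).

### What is new

Two observations replace the first, second and fourth layers by one computation.

1. **Work at $t=0$ from the start.** Written for $t(S+tI)^{-1}$, the rank-one update formulas are regular at $t=0$, so they hold modulo $t^{m+1}$. In that ring, invertibility depends only on the constant term. There is then no limit to exchange, and stability of the equation $F(v)=1$ is immediate.
2. **Keep the sample mean.** Deleting an observation changes the centered matrix $S$ by exactly one rank-one term, by Welford's identity [W]. These same terms sum to $\frac n{n-1}S$. So no comparison with the uncentered matrix is needed.

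The remaining layer is a known bound on the smallest singular value. We prove it in Section 4, so the only non-elementary inputs to Theorem 1 are the inequalities of Burkholder and Berry–Esseen.

The leave-one-out and martingale techniques are classical [BS]. Measuring the bias in Frobenius norm follows [Lo, C]. Rank-one updates of the kernel projection, which is our constant term, were used in [DLLM]. To my knowledge, the bound in Theorem 1 for $S^+$ under these hypotheses is new, as is Theorem 2.

## 2. Preliminaries

Throughout, $n$ is large, and constants depend only on $K,\varepsilon,c,m$. "Bounded" means bounded by such a constant. We write $\xi=O_q(a)$ for $\|\xi\|_{L^q}\le Ca$. The operator $\mathbb E_j$ integrates out $x_j$, and $\mathbb E_{\le j}$ conditions on $x_1,\dots,x_j$.

For martingale differences $D_i$ and $r\ge2$, Burkholder's inequality [B] and Minkowski's inequality give

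$$\Big\|\sum_i D_i\Big\|_{L^r}^2\le C_r\sum_i\|D_i\|_{L^r}^2. \tag{1}$$

**Deleting an observation.** Put

$$z_j=\frac1{\sqrt{n-1}}\sum_{i\ne j}x_i,\qquad u_j=\frac{y_j-\bar y}{\sqrt{n-1}}=\frac1n\Sigma^{1/2}\big(\sqrt{n-1}\,x_j-z_j\big).$$

Let $\bar y_{(j)}$ be the mean of the observations other than $y_j$. Expanding the squares gives

$$S=\frac{n-1}n\sum_ju_ju_j^\top,\qquad S_j:=S-u_ju_j^\top=\frac1n\sum_{i\ne j}(y_i-\bar y_{(j)})(y_i-\bar y_{(j)})^\top. \tag{2}$$

Thus $S_j$ does not depend on $x_j$. Also $\operatorname{rank}S\le n-1$ and $\operatorname{rank}S_j\le n-2$.

**Lemma 3.** *Let the matrix $B$ be a function of $(x_i)_{i\ne j}$, and put $\delta_j(B)=u_j^\top Bu_j-\frac1n\operatorname{tr}\Sigma B$. Then*

$$\big(\mathbb E_j|\delta_j(B)|^q\big)^{1/q}\le\frac Cn\Big(\|B\|_F+\|B\|\frac{|z_j|^2}n\Big),\qquad |z_j|^2=p+O_q(\sqrt n).$$

*In particular, if $\|B\|_F\le b$ for a deterministic $b$, then $\delta_j(B)=O_q(b/n)$.*

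*Proof.* Let $g$ have independent coordinates with mean $0$, variance $1$ and bounded $L^{2q}$ norms. By (1), $a^\top g=O_q(|a|)$ for a deterministic vector $a$. Applying (1) again, for a deterministic matrix $H$,

$$g^\top Hg-\operatorname{tr}H=\sum_i\Big(H_{ii}(g_i^2-1)+g_i\sum_{k<i}(H_{ik}+H_{ki})g_k\Big)=O_q(\|H\|_F).$$

The vector $g=z_j$ qualifies, by (1) with $r=2q$. Taking $H=I$ gives the second claim.

For the first claim, take $H=\Sigma^{1/2}B\Sigma^{1/2}$ and expand:

$$n\,u_j^\top Bu_j=\tfrac{n-1}n\,x_j^\top Hx_j-\tfrac{\sqrt{n-1}}n\,x_j^\top(H+H^\top)z_j+\tfrac1n\,z_j^\top Hz_j. \tag{3}$$

Now apply the two estimates above with $g=x_j$, conditionally on the other columns. ∎

**Lemma 4.** *There is $\kappa_0>0$ such that, with probability at least $1-e^{-\kappa_0n}$, we have $|Xx|\ge\kappa_0\sqrt n\,|x|$ for all $x\in\mathbb R^n$.*

The proof is in Section 4.

**The ring.** Let $\mathcal A=\mathbb R[t]/(t^{m+1})$. For a scalar or matrix over $\mathcal A$, define $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ by summing the corresponding norms of the $m+1$ coefficients. The usual inequalities still hold:

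$$\|BB'\|\le\|B\|\|B'\|,\qquad \|BB'\|_F,\ \|B'B\|_F\le\|B\|\|B'\|_F,\qquad|\operatorname{tr}B|\le\sqrt p\,\|B\|_F.$$

A matrix is called bounded if $\|B\|\le C$. Inequality (1) and Lemma 3 apply coefficientwise.

If the constant term $B_0$ is invertible, then $B^{-1}=\sum_{k=0}^m(I-B_0^{-1}B)^kB_0^{-1}$. This gives the following rule.

> **Inversion rule.** If $B$ and $B_0^{-1}$ are bounded, then so is $B^{-1}$.

## 3. Proof of Theorem 1

### Step 0. The identities

For $t>0$ put

$$R=t(S+tI)^{-1},\qquad R_j=t(S_j+tI)^{-1},\qquad\beta_j=(t+u_j^\top R_ju_j)^{-1}.$$

The Sherman–Morrison formula gives $u_j^\top(S+tI)^{-1}=\beta_ju_j^\top R_j$ and

$$R=R_j-\beta_jR_ju_ju_j^\top R_j. \tag{4}$$

Since $I-R=S(S+tI)^{-1}$, the first identity in (2) gives

$$I-R=\frac{n-1}n\sum_j\beta_ju_ju_j^\top R_j. \tag{5}$$

Let $P$ and $P_j$ be the orthogonal projections onto $\ker S$ and $\ker S_j$. The Taylor series of the rational function $R$ at $0$ is

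$$R=P+tS^+-t^2(S^+)^2+t^3(S^+)^3-\cdots, \tag{6}$$

and likewise for $R_j$.

List eigenvalues in decreasing order, and set

$$\Omega=\{\lambda_{n-1}(S)\ge\kappa\},\qquad\Omega_{(j)}=\{\lambda_{n-2}(S_j)\ge\kappa\}.$$

The top $n-1$ eigenvalues of $S$ are those of $\frac1nX^\top\Sigma X$ compressed to $(1,\dots,1)^\perp$. So Lemma 4 gives $\mathbb P(\Omega^c)\le e^{-\kappa n}$ for small $\kappa$. By interlacing, $\Omega\subset\Omega_{(j)}$.

On $\Omega$, the range of $S$ has dimension $n-1$, while $\ker S_j$ has dimension at least $p-n+2$. They therefore share a unit vector $e$, and

$$\kappa\le e^\top Se=(u_j^\top e)^2\le u_j^\top P_ju_j.$$

So on $\Omega$ the function $\beta_j$ is regular at $0$, with constant term at most $1/\kappa$.

Its other coefficients are bounded too. To see this, write $S=UU^\top$ with $U=(u_j,V)$, where $V$ has $n-2$ columns and $VV^\top=S_j$. By the Schur complement formula, $\beta_j$ is the $(1,1)$ entry of $(U^\top U+tI)^{-1}$. On $\Omega$ we have $U^\top U\succeq\kappa I$, so the coefficient of $t^k$ in $\beta_j$ has modulus at most $\kappa^{-k-1}$.

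From now on, $R,R_j,\beta_j,v$ denote Taylor polynomials, viewed over $\mathcal A$. On the exceptional events we redefine

$$R=I\ \text{ and }\ \beta_j=0\quad\text{off }\Omega,\qquad R_j=I\quad\text{off }\Omega_{(j)}.$$

We then have the following facts.

- $R$, $R_j$ and $\beta_j$ are always bounded, and $R_j$ does not depend on $x_j$.
- Identity (4) holds on $\Omega$, and identity (5) holds everywhere.
- The constant terms of $R$ and $R_j$ are orthogonal projections of rank at least $p-n$.

Put $\bar R=\mathbb ER$ and $w=\mathbb E\beta_1$. By the last fact and the inversion rule, the elements

$$b_j=\big(t+\tfrac1n\operatorname{tr}\Sigma R_j\big)^{-1},\qquad\bar b=\big(t+\tfrac1n\operatorname{tr}\Sigma\bar R\big)^{-1}$$

are bounded. The matrix $M(w)$ is also bounded, because $w$ is bounded and has nonnegative constant term.

In Steps 1 and 2, $A$ is a real deterministic matrix with $\|A\|_F\le1$.

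### Step 1. Concentration

Put $B=R_jAR_j$ and

$$\xi_j=\operatorname{tr}RA-\operatorname{tr}R_jA+b_j\,\tfrac1n\operatorname{tr}\Sigma B.$$

On $\Omega$ we have $b_j-\beta_j=b_j\beta_j\delta_j(R_j)$, so (4) gives

$$\xi_j=-\beta_j\,\delta_j(B)+b_j\beta_j\,\delta_j(R_j)\,\tfrac1n\operatorname{tr}\Sigma B. \tag{7}$$

By Lemma 3, $\delta_j(B)=O_q(1/n)$ and $\delta_j(R_j)=O_q(n^{-1/2})$. Also $\frac1n\operatorname{tr}\Sigma B=O(n^{-1/2})$. On the exponentially unlikely event $\Omega^c$ we have $|\xi_j|\le C\sqrt n$. Hence $\xi_j=O_q(1/n)$.

The difference $\operatorname{tr}RA-\xi_j$ does not depend on $x_j$. Therefore (1) gives

$$\operatorname{tr}RA-\operatorname{tr}\bar RA=\sum_j(\mathbb E_{\le j}-\mathbb E_{\le j-1})\,\xi_j=O_q(n^{-1/2}). \tag{8}$$

By the definition of $\xi_j$, it follows that also

$$\operatorname{tr}R_jA-\operatorname{tr}\bar RA=O_q(n^{-1/2}). \tag{9}$$

### Step 2. The mean

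Let $\eta=n\,u_1^\top R_1Au_1$. By (5) and symmetry among the observations,

$$\operatorname{tr}[(I-\bar R)A]=\tfrac{n-1}n\,\mathbb E[\beta_1\eta].$$

Lemma 3 and (9) give $\eta=\operatorname{tr}\Sigma\bar RA+O_q(1)$. The case $A=I/\sqrt p$ of this estimate says that $u_1^\top R_1u_1=\frac1n\operatorname{tr}\Sigma\bar R+O_q(n^{-1/2})$. Since $\beta_1$ and $\bar b$ are bounded, it follows that $\beta_1=\bar b+O_q(n^{-1/2})$. Applying Cauchy–Schwarz to the covariance of $\beta_1$ and $\eta$, we get

$$\mathbb E[\beta_1\eta]=w\,\mathbb E\eta+O(n^{-1/2}).$$

To compute $\mathbb E\eta$, use (3) with $B=R_1A$. The middle term has mean zero. The mean of the last term has modulus at most

$$\frac Cn\Big(\mathbb E|z_1|^2\;\mathbb E|A\Sigma^{1/2}z_1|^2\Big)^{1/2}=O(n^{-1/2}).$$

So (9) gives $\mathbb E\eta=\frac{n-1}n\operatorname{tr}\Sigma\bar RA+O(n^{-1/2})$. Since $\operatorname{tr}\Sigma\bar RA=O(\sqrt n)$, the factors $\frac{n-1}n$ can be absorbed into the error. Thus

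$$\operatorname{tr}\big[\big(I-(I+w\Sigma)\bar R\big)A\big]=O(n^{-1/2}).$$

Take the supremum over $A$ in each coefficient, and multiply by the bounded matrix $M(w)$. This gives

$$\|\bar R-M(w)\|_F=O(n^{-1/2}). \tag{10}$$

### Step 3. Identifying $w$

For $a,b\in\mathcal A$ with nonnegative constant terms,

$$F(a)-F(b)=(a-b)\,G(a,b),\qquad G(a,b)=t+\tfrac1n\operatorname{tr}\Sigma M(a)M(b). \tag{11}$$

If $a$ and $b$ are bounded, the constant term of $G(a,b)$ is bounded away from zero. The inversion rule then shows that $G(a,b)^{-1}$ is bounded.

First take $(a,b)=(v,v_0)$. Since $F(v_0)=1+tv_0$, we get

$$v=v_0-tv_0\,G(v,v_0)^{-1}.$$

If $v$ is bounded modulo $t^k$, this shows that it is bounded modulo $t^{k+1}$. By induction, $v$ is bounded.

Next take the expected trace of (5), using $\beta_ju_j^\top R_ju_j=\mathbf 1_\Omega-t\beta_j$:

$$\tfrac1n\operatorname{tr}(I-\bar R)=1-tw+O(1/n).$$

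By (10), $\frac1n\operatorname{tr}(\bar R-M(w))=O(1/n)$. Hence $F(w)=1+O(1/n)$. Now (11) with $(a,b)=(w,v)$ gives $w-v=O(1/n)$. Since $M(v)-M(w)=(w-v)\Sigma M(w)M(v)$, estimate (10) becomes

$$\|\bar R-M(v)\|_F=O(n^{-1/2}). \tag{12}$$

By (8) and (12),

$$\operatorname{tr}\big[(R-M(v))\Theta\big]=O_q\big(\|\Theta\|_F/\sqrt n\big).$$

By (6), on $\Omega$ the coefficient of $t^m$ on the left is $(-1)^{m-1}\Delta_n(\Theta)$. This proves Theorem 1. ∎

## 4. Proof of Lemma 4

The lemma is known; Tikhomirov [T] proves a much more general result. The proof below combines the splitting of the sphere from [LPRT] with random rounding, as used by Livshyts [Li].

Let $g$ be a row of $X$. Obtain $Z$ from $X$ by replacing each row of squared length greater than $2n$ by zero. By Chebyshev's inequality, a given row is replaced with probability at most $C/n$. We have $|Xx|\ge|Zx|$ and $\|Z\|_F^2\le2pn$. For fixed $y$ and $\lambda,\gamma>0$, Markov's inequality gives

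$$\mathbb P\big(|Zy|\le2\gamma\sqrt p\big)\le\Big[e^{4\lambda\gamma^2}\big(\mathbb Ee^{-\lambda\langle g,y\rangle^2}+C/n\big)\Big]^p. \tag{13}$$

**Rounding.** Fix $0<\gamma\le1/8$. Suppose that $x$ is a unit vector with $|Zx|\le\gamma\sqrt p$. Let $J=\{i:|x_i|\le n^{-1/4}\}$, so that $|J^c|\le\sqrt n$.

Round the coordinates of $x$, independently and without bias, to neighboring multiples of $\gamma/\sqrt n$. Call the result $y$. Averaging over the rounding,

$$\mathbb E|Z(y-x)|^2\le\frac{\gamma^2}{4n}\|Z\|_F^2\le\frac{\gamma^2p}2,\qquad\mathbb E\|y_J\|_1=\|x_J\|_1\le\sqrt n\,|x_J|.$$

By Markov's inequality and $\frac12+\frac13<1$, some outcome satisfies $|Zy|\le2\gamma\sqrt p$ together with

$$|y-x|\le\gamma,\qquad\|y_J\|_\infty\le2n^{-1/4},\qquad\|y_J\|_1\le3\sqrt n\,|x_J|. \tag{14}$$

**Counting.** For $0<\rho<1$, the number of $k\in\mathbb Z^n$ with $\|k\|_1\le rn$ is at most $\rho^{-rn}(\sum_{i\in\mathbb Z}\rho^{|i|})^n$. For $\rho=r/(1+r)$ this bound equals $N(r)^n$, where

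$$N(r)=(1+1/r)^r(1+2r).$$

Note that $N(r)\le e(1+2r)$, and that $N(r)\to1$ as $r\to0$.

There are $e^{o(n)}$ choices of $J^c$ and $y_{J^c}$. So at most $e^{o(n)}N(3\sigma/\gamma)^n$ lattice vectors $y$ satisfy (14) for some unit $x$ with $|x_J|\le\sigma$. We take a union bound over such vectors in each of two cases.

**Case 1: $|x_J|\le\sigma$.** Take $\gamma=1/8$, so that $3/4\le|y|^2\le2$. The fourth moment bound gives

$$\mathbb Ee^{-\lambda\langle g,y\rangle^2}\le1-\tfrac34\lambda+C\lambda^2.$$

For a small fixed $\lambda$, the right side of (13) is therefore at most $e^{-\lambda p/4}$. Fix $\sigma>0$ so small that $N(24\sigma)<e^{\lambda/4}$. The union bound is then exponentially small.

**Case 2: $|x_J|>\sigma$.** Take $\gamma\le\min(\sigma/2,1/8)$, so that $|y_J|\ge\sigma/2$. By the Berry–Esseen inequality, the Kolmogorov distance between $\langle g_J,y_J\rangle$ and the centered normal law of variance $|y_J|^2$ is at most

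$$C\sum_{i\in J}|y_i|^3/|y_J|^3=O(n^{-1/4}).$$

That normal law has density at most $1/\sigma$. Condition on $g_{J^c}$ and integrate over the level sets of the Gaussian function, which are intervals. This gives, uniformly in $y$,

$$\mathbb Ee^{-\langle g,y\rangle^2/\gamma^2}\le\sqrt\pi\,\gamma/\sigma+o(1).$$

With $\lambda=\gamma^{-2}$, the right side of (13) is thus at most $(2e^4\gamma/\sigma)^p$. Since $|x_J|\le1$, there are at most $e^{o(n)}(7e/\gamma)^n$ vectors $y$ to consider. As $p/n\to c>1$, a small fixed $\gamma$ makes the product exponentially small.

So, for this last $\gamma$ and outside an exponentially unlikely event, $|Xx|\ge|Zx|>\gamma\sqrt p$ for every unit vector $x$. ∎

## 5. Proof of Theorem 2

This section is needed only for the almost sure statement in case (ii).

**(a)** It suffices to show that $\Delta_n(A)=O(\sqrt{\log n})$ almost surely whenever $\|A\|\le1$. By (12), the bias $\operatorname{tr}[(\bar R-M(v))A]$ is $O(1)$. It remains to estimate the martingale in (8), with $\xi_j$ defined as before.

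On $\Omega$, each coefficient of $R-R_j$ is bounded. By (4), its range lies in the span of the $m+1$ coefficients of $R_ju_j$, so its rank is bounded too. Hence $|\xi_j|\le C$ on $\Omega$. Off $\Omega$ we have $|\xi_j|\le Cn$.

Let $\xi_j'$ equal $\xi_j$ on $\Omega\cap\{|z_j|^2\le n^{3/2}\}$ and zero elsewhere. Lemma 3 gives $\mathbb P(|z_j|^2>n^{3/2})\le Cn^{-q}$, so

$$\sum_j\mathbb E|\xi_j-\xi_j'|\le Cn^{1-q}.$$

This is summable in $n$. Replacing $\xi_j$ by $\xi_j'$ therefore changes the sum in (8) by $o(1)$ almost surely.

Let $D_j=[t^m](\mathbb E_{\le j}-\mathbb E_{\le j-1})\xi_j'$. By (7) and the conditional bound in Lemma 3,

$$|D_j|\le C,\qquad\mathbb E_{\le j-1}|D_j|^q\le Cn^{-q/2}.$$

Take $\lambda=\sqrt{\log n}$ and use the inequality $e^x\le1+x+x^2+|x|^qe^{|x|}$. Since $q>2$ and $\lambda^qe^{C\lambda}=n^{o(1)}$, we get

$$\mathbb E_{\le j-1}e^{\pm\lambda D_j}\le1+C_1\lambda^2/n.$$

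Therefore $\mathbb E\exp(\pm\lambda\sum_jD_j)\le n^{C_1}$, and

$$\mathbb P\Big(\Big|\sum_jD_j\Big|>(C_1+2)\sqrt{\log n}\Big)\le2n^{-2}.$$

The Borel–Cantelli lemma completes the proof of (a).

**(b)** Here $v_0=1$, $v'(0)=-2$ and $s_1(I)=n$. Thus $\Delta_n(I)=T-n$, where $T=\operatorname{tr}S^+$. By Theorem 1 there is $a_0$ such that $\mathbb P(T>n-a/2)\ge1/2$ for all $a\ge a_0$ and all large $n$.

Let $a_0\le a\le\sqrt{\log n}$. Let $\mathbb P'$ be the law under which the Gaussian entries have variance $\tau=1-a/n$. This rescaling multiplies $T$ by $1/\tau$, and $\tau(n+a/2)\le n-a/2$. Hence

$$\mathbb P'(T>n+a/2)\ge1/2.$$

A Gaussian integral over the $2n^2$ entries gives

$$\mathbb E\Big(\frac{d\mathbb P'}{d\mathbb P}\Big)^2=\big(\tau(2-\tau)\big)^{-n^2}=(1-a^2/n^2)^{-n^2}\le2e^{a^2}.$$

By Cauchy–Schwarz,

$$\mathbb P\big(\Delta_n(I)>a/2\big)\ge e^{-a^2}/8. \tag{15}$$

For $a=\sqrt{\log n}$, the right side is $1/(8n)$. If the matrices are independent, the second Borel–Cantelli lemma shows that almost surely $\Delta_n(I/\sqrt{\log n})>1/2$ infinitely often.

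For a single infinite array, $\limsup_n\Delta_n(I)$ is invariant under finite permutations of the columns. By the Hewitt–Savage zero–one law it is almost surely constant. By (15), with $a$ fixed but arbitrarily large, that constant is $+\infty$. So we can choose $n_1<n_2<\cdots$ with

$$\mathbb P\Big(\max_{n_k\le n<n_{k+1}}\Delta_n(I)>k\Big)\ge1-2^{-k}.$$

Put $\epsilon_n=1/k$ for $n_k\le n<n_{k+1}$. Then almost surely $\Delta_n(\epsilon_nI)>1$ infinitely often. ∎
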